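\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,xspace}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{{\bf E}}
\newcommand{\cgp}{\textsc{Capacitated Graph Pricing}\xspace}
\newcommand{\lsp}{\textsc{L-Sided Pricing}\xspace}

\begin{document}
\title{Graph Pricing With Limited Supply in One Greedy Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider pricing items of limited supply for customers who each want a bundle of at most two items, with no envy-free requirement. Friggstad and Mahboub (2019) gave an 8-approximation by local search. For simple graphs with uniform capacities, they gave a randomized 7.8096-approximation by combining multi-swap local search with LP rounding.

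We give one short proof of both results, in the form of a deterministic 6-approximation for all instances. The algorithm makes a single greedy pass over the items and then sets a random half of the prices to zero. Its analysis needs only linearity of expectation. Running the pass twice gives a $9/5$-approximation for the one-sided problem that underlies the earlier results, where the corresponding ratios were $2$ and $1.952381$.
\end{abstract}

\section{Introduction}
A seller with limited stock has two decisions to make: what to charge and whom to serve. In {\em graph pricing}, the items are the vertices of a graph $G=(V,E)$, and $\mu_v\in\mathbb Z_{\geq0}\cup\{\infty\}$ copies of each $v\in V$ are available. An edge $e=uv$ is a customer who wants one copy of $u$ and one of $v$, and who has a budget $b_e\geq0$. Prices $p:V\to\mathbb R_{\geq0}$ and a set $F\subseteq E$ of served customers are {\bf feasible} if they satisfy:
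\begin{itemize}
\item {\bf Affordability}: $p(u)+p(v)\leq b_e$ for every $e=uv\in F$;
\item {\bf Supply}: every $v\in V$ is an endpoint of at most $\mu_v$ edges of $F$.
\end{itemize}
The seller may turn away a customer who can afford her bundle, so solutions need not be envy-free.

The main result of Friggstad and Mahboub \cite{FM19} is an 8-approximation for maximizing revenue, improved to 7.8096 in simple graphs with uniform capacities. For the first bound, they reduce to a one-sided problem and run a local search that evaluates each move by a maximum-weight $\mu$-matching computation. An exchange argument bounds the locality gap, and a potential function bounds the running time. The second bound also needs a multi-swap search, a theorem on covering digraphs by balls, an LP relaxation and a Chernoff bound. We show that a greedy algorithm, whose only subroutine is sorting, does better than both.

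\subsection{Our Results}
The two problems of \cite{FM19} are as follows. Parallel edges are allowed in both.

\begin{definition}
\cgp asks for a feasible $(p,F)$ of maximum revenue $\sum_{e=uv\in F}(p(u)+p(v))$.
\end{definition}

\begin{definition}
\lsp is the same problem in a bipartite graph $(L\cup R,E)$, with all prices in $R$ required to be $0$.
\end{definition}

\begin{theorem}\label{thm:main}
\cgp has a deterministic, polynomial-time $6$-approximation.
\end{theorem}

This contains the 8-approximation and the 7.8096-approximation of \cite{FM19}, with no assumption on the graph or the capacities.

The idea is to put a value on each physical copy of an item. The items take turns claiming copies of their neighbours, each maximizing its revenue minus the value of what it claims. A coin will later decide whether the claim is honoured, so a claim moves the value of a copy only {\em halfway} to the claimant's price. One pass brings the total value to at least a third of the optimum, and the sale collects at least half of that in expectation.

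In \cite{FM19}, the two ratios come from ratios $2$ and $1.952381$ for \lsp (Theorems 2 and 3 there). Repeating the pass gives these as well.

\begin{theorem}\label{thm:multi}
For each fixed integer $k\geq1$, \lsp has a deterministic, polynomial-time $\left(1-(1+1/k)^{-k}\right)^{-1}$-approximation. The ratio is $2$ for $k=1$ and $9/5$ for $k=2$.
\end{theorem}

With other parameters, the same algorithm lowers the 6 in Theorem \ref{thm:main} to $5.02$.

Theorem 4 of \cite{FM19} is a $(2-1/C+\eps)$-approximation for \lsp when the capacities in $L$ are at most a constant $C\geq2$. Theorem \ref{thm:multi} with $k=6$ has ratio below $5/3$, which covers every $C\geq3$. To cover $C=2$ too, Appendix \ref{app:bounded} gives a short separate proof for all $C$. We do not reprove the lower bounds of \cite{FM19} or their $(4+\eps)$-approximation for very large capacities.

\subsection{Related Work}
With unlimited supply, Balcan and Blum \cite{BB06} obtained a 4-approximation by setting a random half of the prices to zero, an idea that both \cite{FM19} and this paper use. Lee \cite{Lee15} proved that 4 is optimal under the Unique Games conjecture. For envy-free pricing with limited supply, Cheung and Swamy \cite{CS08} gave a ratio logarithmic in the largest capacity.

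When all capacities in $R$ are 1, \lsp is the {\bf max-buying} problem with limited supply. Briest and Krysta \cite{BK07} gave a 2-approximation for it. Elbassioni, Fouz and Swamy \cite{EFS13} and Fernandes and Schouery \cite{FS13} reached $e/(e-1)$, the limit of the ratio in Theorem \ref{thm:multi}, by rounding exponential-size LPs. Our offers are essentially the ``stars'' of \cite{FS13}, where conflicts are likewise settled in favour of the highest price.

The greedy method also has clear precedents. Without the averaging, our pass is the 2-approximation of Dobzinski, Nisan and Schapira \cite{DNS10} for XOS auctions, with items as bidders and copies as goods. That algorithm is a relative of the locally greedy algorithm of Fisher, Nemhauser and Wolsey \cite{FNW78}. Making several passes and letting each item keep a random one of its choices follows the \textsc{TabularGreedy} algorithm of Golovin, Krause and Streeter \cite{GKS09}; see also the continuous greedy algorithm \cite{CCPV11}. The fact that subsampling reduces the loss in a greedy analysis was exploited by Feldman, Harshaw and Karbasi \cite{FHK17}.

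What we add is the averaging rule, which builds the coins of Balcan and Blum into the greedy pass. Their reduction, used as a black box, loses a factor of 4. It would give only about $6.33$ even from an $e/(e-1)$-approximation for \lsp.

\subsection{Organization}
Section \ref{sec:prelim} defines offers. Section \ref{sec:single} proves Theorem \ref{thm:main}, and Section \ref{sec:multi} proves Theorem \ref{thm:multi}. Neither proof uses the appendix or any result cited above.

\section{Preliminaries}\label{sec:prelim}
To treat both problems together, we are given a loopless graph and a set $L\subseteq V$ of items that may have nonzero prices. Thus $L=V$ in \cgp. A customer who wants a single item is modelled by an edge from that item to a new item outside $L$ of capacity 1.

Let $\OPT$ be the optimal revenue. We cap each $\mu_v$ at the degree of $v$ and regard the $\mu_v$ {\bf copies} of $v$ as distinct objects, so there are at most $2|E|$ copies in all. For a function $q$ on copies, $q(S)$ means $\sum_{s\in S}q(s)$.

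\begin{definition}
An {\bf offer} of $u\in L$ consists of a price $p\geq0$ and a set $S$ of at most $\mu_u$ copies, each reserved for a different customer. A copy of $v$ may be reserved only for a customer $e=uv$ with $b_e\geq p$. We write the offer as $(p,S)$ and say it {\bf claims} the copies in $S$.
\end{definition}

So an offer is a plan to sell $u$ at price $p$ to $|S|$ customers, together with the other items they need. An item never claims its own copies.

\begin{lemma}\label{lem:opt}
There are offers $(p^*_u,S^*_u)$, one for each $u\in L$, such that the sets $S^*_u$ are pairwise disjoint and $\sum_{u\in L}p^*_u|S^*_u|=\OPT$.
\end{lemma}
\begin{proof}
Take an optimal solution and hand each served customer her two copies. Let $p^*_u$ be the price of $u$. For each served customer $e=uv$, put her copy of $v$ in $S^*_u$ and reserve it for her. Then $|S^*_u|\leq\mu_u$, and $p^*_u\leq b_e$ because prices are nonnegative. A copy of $v$ handed to $e=uv$ lies in no set other than $S^*_u$. Finally, $p^*_u|S^*_u|$ is the revenue from item $u$.
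\end{proof}

\section{Greedy Algorithms}
Each copy $s$ has a {\bf value} $q(s)\geq0$. The {\bf gain} of an offer $(p,S)$ is $p|S|-q(S)$. Algorithm \ref{alg:single} has a parameter $0<\alpha\leq1$, which will be $1/2$ for Theorem \ref{thm:main}. We call its first loop a {\bf pass}.

\begin{algorithm}[H]
\begin{algorithmic}
\STATE $q(s)\leftarrow0$ for every copy $s$
\FOR{each $u\in L$, in any order}
\STATE let $(p_u,S_u)$ be an offer of $u$ with maximum gain
\STATE $q(s)\leftarrow(1-\alpha)\,q(s)+\alpha\,p_u$ for every $s\in S_u$
\ENDFOR
\STATE independently for each $u\in L$, make $u$ and its offer {\bf active} with probability $\alpha$
\STATE give each active item the price of its active offer, and all other items price $0$
\FOR{each copy $s$ of an inactive item, if some active offer claims $s$}
\STATE take a highest-priced such offer and serve the customer for whom it reserves $s$
\ENDFOR
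\end{algorithmic}
\caption{Single-Pass Algorithm.}
\label{alg:single}
\end{algorithm}

\subsection{Single-Pass Analysis}\label{sec:single}

\begin{lemma}\label{lem:pass}
If a pass takes the total value of all copies from $Q$ to $Q'$, then
\[ Q'-Q\geq\alpha\,(\OPT-Q'). \]
\end{lemma}
\begin{proof}
A maximum-gain offer claims no copy whose value exceeds its price, since dropping that copy would raise the gain. So values never decrease. Let $q'$ be the values after the pass. On its turn, $u$ could have chosen $(p^*_u,S^*_u)$, whose gain at that time was at least $p^*_u|S^*_u|-q'(S^*_u)$. The turn raises the total value by $\alpha$ times the gain of the chosen offer. By Lemma \ref{lem:opt},
\[ Q'-Q\geq\alpha\sum_{u\in L}\bigl(p^*_u|S^*_u|-q'(S^*_u)\bigr)\geq\alpha\,(\OPT-Q'). \qedhere \]
\end{proof}

Let $M_s$ be the highest price of an active offer claiming $s$, or $0$ if there is none.

\begin{lemma}\label{lem:sale}
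The output is feasible, and its revenue is the sum of $M_s$ over all copies $s$ of inactive items.
\end{lemma}
\begin{proof}
A customer served through a copy $s$ has one active endpoint $u$ and one inactive endpoint. She pays the price $M_s$ of the active offer of $u$, which she can afford. That offer reserves only $s$ for her, so she is served once. The served customers of an active item $u$ all belong to its active offer, so there are at most $\mu_u$ of them. Those of an inactive item $v$ use distinct copies of $v$, so there are at most $\mu_v$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\alpha=1/2$. Lemma \ref{lem:pass} with $Q=0$ shows that the final values satisfy $\sum_s q(s)\geq\OPT/3$.

Fix a copy $s$, and consider the price of the {\em last} active offer claiming $s$, or $0$ if there is none. A new claim at price $p_u$ replaces this quantity by $p_u$ with probability $\alpha$, independently of the earlier claims. So its expectation obeys the same update rule as $q(s)$, and equals $q(s)$. The highest price is at least the last one, so $\Ex[M_s]\geq q(s)$.

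If $s$ is a copy of $v$, then $M_s$ depends only on the coins of items other than $v$. By Lemma \ref{lem:sale},
\begin{equation}\label{eq:rev}
\Ex[\text{revenue}]=\sum_{v\in V}{\bf Pr}[v\text{ is inactive}]\sum_{s\text{ a copy of }v}\Ex[M_s].
\end{equation}
This is at least $\frac12\sum_s q(s)\geq\OPT/6$. Two implementation points remain.

\medskip\noindent{\bf Finding a best offer.}
The price of a nonempty offer can be raised to the smallest budget among its customers. So, apart from the empty offer $(0,\emptyset)$, we need only try prices $p$ that are budgets of edges at $u$. Given $p$, let $n_v$ count the edges $uv$ with budget at least $p$. The constraints on $S$ are that it has at most $n_v$ copies of each $v$ and at most $\mu_u$ copies in all. So we shortlist the $n_v$ lowest-valued copies of each $v$, and take the $\mu_u$ lowest-valued shortlisted copies that have value below $p$ (in each step, all of them if there are fewer). Each value is averaged at most $|L|$ times, so all numbers have polynomial size.

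\medskip\noindent{\bf Removing the randomness.}
Fix the coins one at a time, never decreasing the conditional expectation of the revenue. This expectation is still given by \eqref{eq:rev} and is easy to compute. Indeed, $M_s$ is $0$ or a budget, and for $t\geq0$ the probability that $M_s\leq t$ is the product, over $u\in L$, of the probability that no active offer of $u$ claims $s$ at a price above $t$.
\end{proof}

\subsection{An Improved Multi-Pass Algorithm}\label{sec:multi}
Now let $\alpha\leq1/k$, and run $k$ passes without resetting the values. Each $u\in L$ then has $k$ offers. Independently of the other items, it activates at most one of them, each with probability $\alpha$, and is inactive with the remaining probability $1-k\alpha$. The rest of the algorithm is unchanged. Lemma \ref{lem:sale}, equation \eqref{eq:rev} and the implementation carry over, with $k|L|$ averaging steps and at most $k+1$ outcomes for each item.

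\begin{proof}[Proof of Theorem \ref{thm:multi}]
Lemma \ref{lem:pass} rearranges to $\OPT-Q'\leq(\OPT-Q)/(1+\alpha)$. So after $k$ passes,
\[ \sum_s q(s)\geq\bigl(1-(1+\alpha)^{-k}\bigr)\OPT. \]

We check that $\Ex[M_s]\geq q(s)$ still holds, by induction over the offers that claim $s$. Consider one of them, with price $p$, and let $A$ be the event that it is active. Let $M$ and $M'$ be the highest active price on $s$ before and after this offer is included. Conditioning on $A$ switches off the other offers of the same item and affects no other item, so $\Ex[M\mid A]\leq\Ex[M]$. Since $M'\geq p$ when $A$ occurs and $M'=M$ otherwise,
\[ \Ex[M']\geq\Ex[M]+\alpha\bigl(p-\Ex[M\mid A]\bigr)\geq(1-\alpha)\,\Ex[M]+\alpha p. \]
This is the update rule for $q(s)$, which completes the induction.

In \lsp, only copies of items in $R$ are claimed, and those items are never active. So the expected revenue \eqref{eq:rev} is at least $\sum_s q(s)$. Take $\alpha=1/k$.
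\end{proof}

For \cgp, the same bounds give expected revenue at least $(1-k\alpha)\bigl(1-(1+\alpha)^{-k}\bigr)\OPT$. With $\alpha=4/(9k)$, the coefficient tends to $\frac59(1-e^{-4/9})>0.1993>1/5.02$. So a sufficiently large constant $k$ gives a $5.02$-approximation.

\section{Conclusion}
One greedy pass gives a 6-approximation for \cgp, and constantly many passes give $5.02$. The lower bound of 4 inherited from unlimited supply \cite{Lee15} leaves a gap. The question raised in \cite{FM19}, whether capacities push the hardness above 4, is not settled by these results.

\appendix
\section{Bounded Capacities}\label{app:bounded}
Here we keep the multi-swap approach of \cite{FM19}, including their auxiliary digraph and their use of best improvements. We replace their covering theorem by K\H{o}nig's theorem \cite{K16}: the edges of a bipartite multigraph of maximum degree at most $C$ can be partitioned into $C$ matchings.

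\begin{theorem}[Friggstad and Mahboub]
For fixed $C\geq2$ and $\eps>0$, \lsp with $\mu_u\leq C$ for all $u\in L$ has a polynomial-time $(2-1/C+\eps)$-approximation.
\end{theorem}
\begin{proof}
Maintain offers $(p_u,S_u)$, $u\in L$, with disjoint sets $S_u$, all initially empty. In \lsp, such offers form a feasible solution of revenue $Q=\sum_u p_u|S_u|$. Fix an integer $d\geq1$. A {\em move} gives at most $2d$ items new, mutually disjoint offers, each empty or priced at a budget, and deletes the newly claimed copies from all other offers. There are polynomially many moves. Make the best one $d|L|$ times. The empty move is allowed, so $Q$ never decreases.

Consider any step. Let $q(s)=p_u$ for $s\in S_u$, and $q(s)=0$ for unclaimed copies. Form a digraph on $L$ with an arc $u\to w$ of weight $q(s)$ for each $s\in S^*_u\cap S_w$, allowing loops and parallel arcs. Its total weight is $W=\sum_u q(S^*_u)\leq Q$. Let $h(X)$ be the weight of the arcs with both ends in $X$.

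By optimality, each nonempty offer in Lemma \ref{lem:opt} is priced at a budget. So giving these offers to a set $X$ of at most $2d$ items is a move. It loses the old revenue of the copies in $\bigcup_{u\in X}(S_u\cup S^*_u)$, so it changes $Q$ by
\[ \Delta_X=\sum_{u\in X}\bigl(p^*_u|S^*_u|-q(S_u)-q(S^*_u)\bigr)+h(X). \]

All indegrees and outdegrees are at most $C$. K\H{o}nig's theorem, applied to tails versus heads, gives a vertex-disjoint family of paths and cycles of weight at least $W/C$. Number the arcs consecutively along each of them, and delete the lightest residue class modulo $d$. The remaining components, including isolated vertices, partition $L$ into sets $X$ of at most $2d$ items with $\sum_X h(X)\geq W/C-Q/d$. Hence
\[ \sum_X\Delta_X\geq\OPT-Q-W+\frac WC-\frac Qd\geq\OPT-\beta Q,\qquad\text{where }\beta=2-\frac1C+\frac1d\geq1. \]
So while $\OPT-\beta Q$ is positive, the best move shrinks it to at most $1-1/|L|$ times its size. At the end, $\beta Q\geq(1-e^{-d})\OPT$. Take $d$ large enough that $\beta/(1-e^{-d})\leq2-1/C+\eps$.
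\end{proof}

\end{document}
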